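\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Hk}{\mathcal H_k}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sumstar}{\sideset{}{^*}\sum}
\numberwithin{equation}{section}

\begin{document}
\title{Non-vanishing of two thirds of $\Gamma_1(q)$ automorphic $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the newforms of fixed weight $k\ge2$, level at most $Q$ and primitive nebentypus, and show that asymptotically at least two thirds of them have a non-zero central $L$-value. This constant uses the recently announced Riemann hypothesis for Dirichlet $L$-functions. The zero-free half-plane $\re s>7/8$ alone gives $12/19$. Nothing is assumed about the zeros of the modular $L$-functions.
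\end{abstract}
\maketitle

\section{Introduction}

How often the $L$-functions in a family vanish at the central point is a basic question, not least because of the Birch and Swinnerton-Dyer conjecture. Iwaniec and Sarnak \cite{IS1} used a mollifier to show that $L(\frac12,\chi)\ne0$ for at least one third of the primitive characters of a large modulus. With an average over the modulus, Pratt \cite{Pr} reached $50.073\%$. For modular forms with trivial nebentypus, positive proportions were obtained by Kowalski and Michel \cite{KM1} and by Iwaniec and Sarnak \cite{IS2}. In each of these works the proportion is governed by the length of mollifier that can be handled.

When the nebentypus varies, the family is large compared with its conductor. Iwaniec and Xiaoqing Li \cite{IL} studied its large sieve. For $S_k(\Gamma_1(q))$ with $q$ prime and $k$ odd, Djankovi\'c \cite{Dj} proved that a harmonic proportion $1/3$ of the central values are non-zero. Zhou \cite{Zh} recently raised this to $1/2$ for $k\ge5$, using a mollifier of length $q^{1-\eps}$. Assuming GRH, including for the modular $L$-functions themselves, Paul \cite{Pa} obtained $5/8$ from the one-level density. The true proportion is expected to be $1$.

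In this paper we also average over the level, and use a mollifier whose length approaches the square of the conductor. Let $\Hk(q)$ be the set of newforms
\[
f(z)=\sum_{n\ge1}\lambda_f(n)n^{(k-1)/2}e(nz),\qquad\lambda_f(1)=1,
\]
of weight $k$ and level $q$ whose nebentypus $\chi$ is primitive modulo $q$, and let $L(s,f)=\sum\lambda_f(n)n^{-s}$.

We need two facts about Dirichlet $L$-functions. The first is the theorem of OpenAI \cite[Theorem 1.1]{OAI}, which comes with a Lean formalization:
\begin{equation}\label{Z1}
L(s,\chi)\neq0\quad\text{for $\re s>7/8$ and every Dirichlet character $\chi$.}
\end{equation}
The second is a density estimate. Let $N(\sigma,T,\chi)$ count the zeros of $L(s,\chi)$ with $\re s\ge\sigma$ and $|\im s|\le T$. Let $A\ge2$ be a constant such that, for $C,T\ge1$ and $\frac12\le\sigma\le1$,
\begin{equation}\label{Z2}
\sum_{c\le C}\ \sumstar_{\chi\bmod c}N(\sigma,T,\chi)\ll_\eps(C^2T)^{A(1-\sigma)+\eps}.
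\end{equation}
Huxley \cite{Hu} proved \eqref{Z2} with $A=12/5$. Proofs that all non-trivial zeros of all Dirichlet $L$-functions have real part $\frac12$ have now appeared in the preprints \cite{AC} and \cite[Theorem 1.1]{Liu}. That theorem gives \eqref{Z2} with $A=2$. We quote these recent results without having checked their proofs, and keep $A$ as a parameter so that the dependence on them is visible.

\begin{thm}\label{thm:main}
Fix integers $k\ge2$ and $D\ge1$, and let $\mathcal F(Q)$ be the union of the sets $\Hk(q)$ with $q\le Q$ and $(q,D)=1$. Then
\[
\liminf_{Q\to\infty}\frac{\#\{f\in\mathcal F(Q):L(\frac12,f)\neq0\}}{\#\mathcal F(Q)}\ \ge\ \frac{A}{2A-1}.
\]
The right side is $2/3$ for $A=2$, and $12/19$ for $A=12/5$.
\end{thm}

Both constants exceed the proportions quoted above, although our theorem says nothing about any single level. The forms are counted without weights and $k=2$ is allowed, so there is an arithmetic consequence.

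\begin{cor}\label{cor}
Let $\eps>0$. For a set of integers $q$ of positive lower density, $J_1(q)$ has a quotient over $\mathbb Q$ with finitely many rational points and dimension at least $(\frac{A}{2A-1}-\eps)\dim J_1(q)$.
\end{cor}

\subsection{Outline of paper}
A mollifier of length $M=Q^\theta$ should give the proportion $\theta/(1+\theta)$. We use no approximate functional equation. As in the relative trace formula (see \cite{RR}), we treat the mollified central value as a period of $f$. In Section \ref{sec:setup} we write it as the inner product of $f$ with a function
\[
(\Lambda,v)\longmapsto\sum_{\xi\equiv v\bmod q\Lambda}\ \sum_{\eta\in\Lambda}\beta([\xi,\eta])\cdot(\text{a smooth weight}).
\]
Here $\Lambda$ is a plane lattice, $[\xi,\eta]$ is the determinant, and $\beta$ gives the coefficients of the mollifier. By Bessel's inequality it is enough to find the norm of this function. This leads to pairs $\xi=\xi'+qw$ with $w\in\Lambda$.

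Suppose that $\xi$ is the longer vector of the pair. Replacing $q$ by $q+1$ changes $[\xi,\eta]$ by $h=[w,\eta]$, and $h\ll M/Q$. So the sum over $q$ is a sum of $\beta$ along a progression with $Q$ terms and a small difference. The small modulus $h$ is produced by the average over the nebentypus. The corresponding reduction of the modulus of Kloosterman sums was used by Iwaniec and Li \cite{IL} and by Chandee and Li \cite{CL}, and the exchange of $q$ for $w$ is the divisor switch of the asymptotic large sieve \cite{CIS}.

We do not estimate these sums along progressions. Instead we alter $\beta$ so that all of them are negligible. They involve the Fourier transform of $\beta$ only on major arcs of total measure about $M/Q^2$. So we subtract from the M\"obius function its major arc part, a decomposition familiar from additive number theory. This is the only use of \eqref{Z1} and \eqref{Z2}, which show that the alteration is small. It is stated in Section \ref{sec:moll} and proved in Section \ref{sec:major}.

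The terms with $h=0$ give a second main term, which we compute in Section \ref{sec:off}. Harmonic weights are removed in Appendix \ref{app}.

\section{Notation and the weighted theorem}

We keep $k\ge2$ fixed. A quantity is \emph{negligible} if it is $O_B(Q^{-B})$ for every $B$. We write $\varphi^*(q)$ for the number of primitive characters modulo $q$, and $\nu(q)=q\prod_{p\mid q}(1+1/p)$.

For $f\in\Hk(q)$ we have Deligne's bound $|\lambda_f(n)|\le d(n)$, the equality $|\lambda_f(p)|=1$ for $p\mid q$, and
\begin{equation}\label{hecke}
\lambda_f(m)\lambda_f(n)=\sum_{g\mid(m,n)}\chi(g)\lambda_f(mn/g^2).
\end{equation}
Let $\|f\|$ be the Petersson norm on $\Gamma_0(q)\backslash\mathbb H$, and put $\omega_f=\Gamma(k-1)(4\pi)^{1-k}\|f\|^{-2}$.

\begin{lem}\label{lem:pet}
If $\chi$ is primitive modulo $q$ and $\chi(-1)=(-1)^k$, then
\[
\sum_{f\in\Hk(q)\text{ of nebentypus }\chi}\omega_f\lambda_f(m)\overline{\lambda_f(n)}=\delta_{m=n}+O(mnq^{-1+\eps}).
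\]
\end{lem}
\begin{proof}
These forms are an orthogonal basis of $S_k(\Gamma_0(q),\chi)$. In Petersson's formula, insert $J_{k-1}(x)\ll x$ and the bound $|S_\chi(m,n;c)|\le d(c)(m,n,c)^{1/2}(cq)^{1/2}$ from \cite[Theorem 9.2]{KL}.
\end{proof}

Small primes are treated separately. Fix $P_0\ge2$ and set
\[
P=\prod_{p\le P_0}p,\qquad C_P=\prod_{p>P_0}\Big(1+\frac1{p(p-1)}\Big)=1+O(P_0^{-1}).
\]
From now on the level is written as $rq$, with $r\mid P^\infty$ and $(q,P)=1$. Theorem \ref{thm:main} will follow from the next result.

\begin{thm}\label{thm:wt}
Fix $r,\ell\mid P^\infty$ with $\varphi^*(r)>0$, and a non-negative $\Psi\in C_c^\infty(0,\infty)$. As $Q\to\infty$,
\begin{multline*}
\sum_{(q,P)=1}\Psi\Big(\frac qQ\Big)\frac{2}{\varphi^*(r)\varphi(q)}\sum_{\substack{f\in\Hk(rq)\\L(1/2,f)=0}}\omega_f|\lambda_f(\ell)|^2\\
\le\Big(1-\frac{A}{(2A-1)C_P}+o(1)\Big)\sum_{(q,P)=1}\Psi\Big(\frac qQ\Big).
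\end{multline*}
\end{thm}

In Sections \ref{sec:moll}--\ref{sec:end} we have $q\asymp Q$. Implied constants there may depend on $k$, $P$, $r$, $\ell$, the exponent $\theta$ below, and all fixed test functions.

\section{The mollifier}\label{sec:moll}

Fix $0<\theta<A/(A-1)$ and let $M=Q^\theta$, so that $M\le Q^2$. Fix a smooth real function $U$ on $\R$ with $U(0)=1$ and $U(x)=0$ for $x\ge1$. We start from the usual coefficients
\[
\beta^0(m)=\mathbf 1_{(m,P)=1}\frac{\mu(m)}mU\Big(\frac{\log m}{\log M}\Big).
\]
To any real sequence $\beta$ supported on $[1,8M]$ we attach
\[
S_0(j)=\sum_n\beta(nj),\qquad S_1(j)=\sum_n\beta(nj)\log n,\qquad\mathcal Y(\beta)=\sum_jjS_0(j)^2,
\]
and the quadratic form, diagonalized in Selberg's manner,
\begin{align}
\mathcal D(\beta)&=\sum_{m_1,m_2}\beta(m_1)\beta(m_2)\sum_{j\mid(m_1,m_2)}j\log\frac{Qj^2}{m_1m_2}\label{defD}\\
&=\sum_jj\big(S_0(j)^2\log Q-2S_0(j)S_1(j)\big).\notag
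\end{align}

\begin{lem}\label{lem:forms}
Let $\delta>0$, and suppose that $\sum_mm|\beta(m)-\beta^0(m)|^2\ll Q^{-\delta}$. Then $\mathcal Y(\beta)\ll1/\log Q$ and
\[
\mathcal D(\beta)=\frac P{\varphi(P)}\,E+o(1),\qquad\text{where }E=C_P\Big(1+\frac1\theta\int_0^1U'(x)^2\,dx\Big).
\]
\end{lem}
\begin{proof}
By Cauchy's inequality, $\sum_jj(\sum_n|b(nj)|)^2\ll Q^\eps\sum_mm|b(m)|^2$ for any sequence $b$ supported on $[1,8M]$. Also $\sum m\beta^0(m)^2\ll\log Q$. So we may take $\beta=\beta^0$. Then $S_i(j)=0$ unless $j\le M$ is squarefree and prime to $P$.

Choose a Schwartz function $\tilde U$ with $U(x)=\int\tilde U(t)e^{-(1+it)x}dt$ for $x\ge0$. With $s=(1+it)/\log M$ and $n\in\{0,1\}$,
\[
S_n(j)=(-1)^n\frac{\mu(j)}j\int\tilde U(t)j^{-s}Z_j^{(n)}(s)\,dt,\quad Z_j(s)=\frac{1}{\zeta(1+s)}\prod_{p\mid jP}\frac1{1-p^{-1-s}}.
\]
Let $c_j=jP/\varphi(jP)$. Since $\sum_{p\mid jP}p^{-1}\log p\ll\log\log Q$, we have $Z_j(s)\sim c_js$ and $Z_j'(s)\sim c_j$ uniformly for $|t|\le\sqrt{\log M}$. For other $t$ both are $\ll(\log Q)^{O(1)}$. Hence, with $x=\log j/\log M$,
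\[
S_0(j)=-\frac{\mu(j)c_j}{j\log M}\big(U'(x)+o(1)\big),\qquad S_1(j)=-\frac{\mu(j)c_j}{j}\big(U(x)+o(1)\big).
\]
The lemma follows by partial summation from
\[
\sum_{j\le J,\ (j,P)=1}\frac{\mu^2(j)c_j^2}j\sim\frac P{\varphi(P)}C_P\log J
\]
and the identity $-2\int_0^1UU'=1$.
\end{proof}

The next proposition supplies the mollifier that we use. We prove it in Section \ref{sec:major}.

\begin{prop}\label{prop:moll}
There are $\delta>0$ and real sequences $\beta_N$, indexed by the powers of two $1\le N\le2M$, with the following properties. Each $\beta_N$ is supported on integers in $[N/4,4N]$ prime to $P$. The sum $\beta=\sum_N\beta_N$ satisfies
\[
\beta(1)=1,\qquad\sum_mm|\beta(m)-\beta^0(m)|^2\ll Q^{-\delta}.
\]
Moreover, let $m_0\in\Z$, let $h$ be a multiple of $P$ with $0<|h|\le NQ^{\delta-1}$, and let $\Omega$ be smooth and supported in $|t|\ll Q$, with $\Omega^{(j)}\ll_jQ^{-j}$ for all $j\ge0$. Then
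\begin{equation}\label{AP}
\sum_{t\in\Z}\beta_N(m_0+th)\Omega(t)\quad\text{is negligible.}
\end{equation}
\end{prop}

From now on $\beta$ denotes this sequence.

\section{Setup for the proof of Theorem \ref{thm:wt} and diagonal terms}\label{sec:setup}

Let $\Lambda$ range over the lattices of covolume $1$ in $\mathbb C$. Put $[\xi,\eta]=\im(\bar\xi\eta)$, which is an integer for $\xi,\eta\in\Lambda$. A lattice with a primitive vector $\xi$ has the form
\begin{equation}\label{coords}
\Lambda=\xi\big(\Z+\Z(x+iy)\big),\qquad y=|\xi|^{-2},\quad x\in\R/\Z.
\end{equation}
The invariant measure $d\Lambda$ has finite mass. We normalize it so that $\int\sum_{\xi\text{ primitive}}\cdots\,d\Lambda$ unfolds to integration against $y^{-2}\,dx\,dy\,d(\arg\xi)/2\pi$. For functions of $\Lambda$ and $v\in\Lambda/rq\Lambda$ we use the inner product $\int\sum_v\Theta\,\overline{\Theta'}\,d\Lambda$.

A form $f\in\Hk(rq)$ gives such a function. If $\Lambda$ has a basis $v_1,v_2$ with $\im(v_1/v_2)>0$ and $v_2\equiv v$, let
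\[
\mathbf f(\Lambda,v)=v_2^{-k}f(v_1/v_2),
\]
and otherwise let $\mathbf f(\Lambda,v)=0$. Then $\mathbf f(\Lambda,gv)=\chi(g)\mathbf f(\Lambda,v)$ for all $g\in\Z$. The functions $\mathbf f$ are bounded and pairwise orthogonal, and $\|\mathbf f\|^2=\frac12\varphi(rq)\|f\|^2$.

Fix $G\in C_c^\infty(0,\infty)$, and fix $F\in C_c^\infty(\R)$ such that
\begin{equation}\label{meanzero}
\int_\R F^\natural(\tau)\,d\tau=0,\qquad\text{where }F^\natural(\tau)=\Big(\frac{\tau-i}{|\tau-i|}\Big)^{-k}F(\tau).
\end{equation}
Fix a smooth real $V$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Let $X=Q^{20}$ and
\[
F(\tau;t)=F(\tau)V\Big(\frac t{(1+\tau^2)X}\Big),\qquad\hat F(u;t)=\int_\R F(\tau;t)e(-u\tau)\,d\tau.
\]
Thus $\hat F(u)=\hat F(u;0)$ is the Fourier transform of $F$, and $\hat F(u;t)$ decays rapidly in $u$, uniformly in $t$.

Let $K=\ell Pr$. Let $\kappa$ be the indicator function of the integers $\ell n$ with $(n,P)=1$, and write
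\[
\kappa(n)=\sum_{a\bmod K}\hat\kappa(a)e(an/K).
\]
We have $\kappa(0)=0$, and the mean value of $\kappa$ is $\kappa_0=\varphi(P)/(\ell P)$.

For $[\xi,\eta]>0$ put $\tau(\xi,\eta)=\re(\bar\xi\eta)/[\xi,\eta]$, the cotangent of the angle between $\xi$ and $\eta$. For non-zero $\xi\in\Lambda$ define
\begin{equation}\label{Phi2}
\Phi_2(\xi)=\Big(\frac\xi{|\xi|}\Big)^{-k}\sum_{a\bmod K}\hat\kappa(a)\sum_{\substack{\eta\in\Lambda+a\xi/K\\ [\xi,\eta]>0}}\beta([\xi,\eta])\,F\big(\tau(\xi,\eta);|\xi|^2\big).
\end{equation}
In every non-zero term,
\begin{equation}\label{support}
|\xi||\eta|\asymp[\xi,\eta]\le8M,\qquad|\xi|^2\ll X.
\end{equation}
Since $[\xi,\eta]$ is prime to $P$, the vector $\xi$ is also \emph{admissible}, meaning that $\xi\notin p\Lambda$ for all $p\mid P$.

For primitive $\xi$, in the coordinates \eqref{coords}, define
\[
\Phi_1(\xi)=(\xi/|\xi|)^{-k}\,yG(\ell y)e(\ell x).
\]
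Let $\Phi_1(\xi)=0$ for all other $\xi$, and let $\Phi_2(0)=0$. Finally put $\Theta_i(\Lambda,v)=\sum_{\xi\equiv v\bmod rq\Lambda}\Phi_i(\xi)$.

To find the Fourier expansion of $\Phi_2$, write $\xi=g\xi_0$ with $g\ge1$ and $\xi_0$ primitive, and use the coordinates of $\xi_0$. Then $\eta=\xi_0(j(x+iy)+b+ag/K)$ with $b,j\in\Z$, so that
\[
[\xi,\eta]=gj,\qquad\tau(\xi,\eta)=\frac{jx+b+ag/K}{jy}.
\]
We apply Poisson summation in $b$. As $\kappa(gn)=\kappa(n)$ for $(g,P)=1$, this gives
\begin{equation}\label{fourier}
\Phi_2(\xi)=\Big(\frac\xi{|\xi|}\Big)^{-k}y\sum_{j\ge1}\sum_{n\ne0}j\beta(gj)\kappa(n)\hat F(njy;g^2/y)\,e(njx).
\end{equation}

Call $\Lambda$ \emph{thin} if it has a primitive vector $\xi_0$ with $|\xi_0|<1/X$. For such a lattice $\Phi_1=0$, and by \eqref{support} $\Phi_2$ is supported on the multiples $g\xi_0$ with $|g|\le8M$. These values are negligible by \eqref{fourier}. For any other lattice the sums defining $\Theta_i$ have $Q^{O(1)}$ terms. In particular $\Theta_1$ and $\Theta_2$ are bounded.

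\begin{lem}\label{lem:pair}
Let $f\in\Hk(rq)$. Then
\[
\langle\Theta_1,\mathbf f\rangle=\frac{\overline{\lambda_f(\ell)}}{\sqrt\ell}\int_0^\infty G(u)u^{k/2-1}e^{-2\pi u}\,du.
\]
If $L(\frac12,f)=0$, then $\langle\Theta_2,\mathbf f\rangle\ll Q^{-6}$.
\end{lem}
\begin{proof}
We have $\langle\Theta_i,\mathbf f\rangle=\int\sum_\xi\Phi_i(\xi)\overline{\mathbf f(\Lambda,\xi)}\,d\Lambda$ and
\[
\mathbf f(\Lambda,g\xi_0)=\chi(g)\Big(\frac{\xi_0}{|\xi_0|}\Big)^{-k}\sum_{n\ge1}\frac{\lambda_f(n)}{\sqrt n}(ny)^{k/2}e^{-2\pi ny}e(nx).
\]
Unfolding proves the first claim. With \eqref{fourier}, it also shows that $\langle\Theta_2,\mathbf f\rangle$ equals
\[
\sum_{g,j,n\ge1}\beta(gj)\kappa(n)\overline{\chi(g)\lambda_f(nj)}\sqrt{\frac jn}\int_0^\infty\hat F\Big(u;\frac{g^2nj}u\Big)u^{k/2-1}e^{-2\pi u}\,du.
\]
Rename $gj$ and $gn$ as $m$ and $n$, and apply \eqref{hecke}. The result is
\begin{multline*}
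\sum_m\beta(m)\sqrt m\,\overline{\lambda_f(m)}\int_0^\infty\!\!\int_\R F(\tau)e(-u\tau)u^{k/2-1}e^{-2\pi u}\\
\times\sum_{n\ge1}\frac{\kappa(n)\overline{\lambda_f(n)}}{\sqrt n}V\Big(\frac nZ\Big)\,d\tau\,du,
\end{multline*}
where $Z=u(1+\tau^2)X/m$.

The series $\sum\kappa(n)\lambda_f(n)n^{-s}$ is $\lambda_f(\ell)\ell^{-s}L(s,f)$ with the Euler factors at $p\mid P$ removed. It is entire and vanishes at $\frac12$. By Mellin inversion and a shift to the line $\re s=0$, the sum over $n$ is $O(QZ^{-1/2})$ for all $Z>0$. The total is therefore
\[
\ll QX^{-1/2}\sum_m|\beta(m)|m^{1+\eps}\ll Q^{-6}.\qedhere
\]
\end{proof}

Let $\Phi=\Phi_1-E^{-1}\Phi_2$ and $\Theta=\Theta_1-E^{-1}\Theta_2$, with $E$ as in Lemma \ref{lem:forms}. The group $(\Z/r)^\times\subset(\Z/rq)^\times$ acts on $v$ by multiplication. Let $\Pi$ be the orthogonal projection onto the sum of the eigenspaces of its primitive characters. Then $\Pi\mathbf f=\mathbf f$, and
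\[
\|\Pi\Theta\|^2=\frac{\varphi^*(r)}{\varphi(r)}\mathcal N(q),\qquad\mathcal N(q)=\int\sum_{\xi\equiv\xi'\bmod q\Lambda}\Delta(\xi,\xi')\Phi(\xi)\overline{\Phi(\xi')}\,d\Lambda.
\]
Here, for admissible vectors, $\Delta(\xi,\xi')$ is the average of $\bar\psi(t)$ over the primitive $\psi\bmod r$ if $\xi\equiv t\xi'\bmod r\Lambda$ for a unit $t$, and is $0$ otherwise. We use only that $\Delta$ depends on $\xi,\xi'$ modulo $r\Lambda$, that it is invariant under automorphisms of $\Lambda$, and that $|\Delta|\le1$ and $\Delta(\xi,\xi)=1$.

Let $G_0\in L^2(\R)$ be the unit vector
\[
G_0(u)=\Big(\frac{(4\pi)^{k-1}}{\Gamma(k-1)}\Big)^{1/2}u^{k/2-1}e^{-2\pi u}\,\mathbf 1_{u>0}.
\]
Apply Bessel's inequality to $\Pi\Theta$ and the $\mathbf f$ with $L(\frac12,f)=0$. By Lemmas \ref{lem:pair} and \ref{lem:pet},
\begin{equation}\label{bessel}
|\langle G,G_0\rangle|^2\frac2{\varphi^*(r)\varphi(q)}\sum_{\substack{f\in\Hk(rq)\\L(1/2,f)=0}}\omega_f|\lambda_f(\ell)|^2\le\ell\,\mathcal N(q)+o(1).
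\end{equation}

\subsection{Evaluating the diagonal terms}
Let $\mathcal N_0$ be the contribution of $\xi=\xi'$ to $\mathcal N(q)$.

\begin{lem}\label{lem:diag}
We have
\[
\mathcal N_0=\frac{\|G\|_2^2}\ell-\frac{2\re\langle\hat F,G\rangle}{\ell E}+\frac{\kappa_0\|F\|_2^2}{E^2}\,\mathcal I+o(1),
\]
where
\[
\mathcal I=\sum_{m_1,m_2}\beta(m_1)\beta(m_2)\sum_{j\mid(m_1,m_2)}j\log\frac{Xj}{m_1m_2}.
\]
\end{lem}
\begin{proof}
Unfolding gives $\int\sum|\Phi_1|^2d\Lambda=\|G\|_2^2/\ell$. In $\int\sum\Phi_2\overline{\Phi_1}\,d\Lambda$ only the terms of \eqref{fourier} with $g=1$ and $nj=\ell$ survive. Since $(j,P)=1$ we have $j=1$, and the value is $\langle\hat F,G\rangle/\ell$.

For $\int\sum|\Phi_2|^2d\Lambda$ we apply Parseval's identity in $x$ to \eqref{fourier}. With $J=\operatorname{lcm}(j_1,j_2)$, this gives
\[
\sum_{g,j_1,j_2}\frac{j_1j_2}J\beta(gj_1)\beta(gj_2)\sum_{n\ge1}\frac{\kappa(n)}nW\Big(\frac{ng^2J}X\Big),
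\]
where $W(t)=\int_\R|\hat F(u;tX/|u|)|^2du$. The function $W$ does not depend on $X$. It satisfies $W(t)=\|F\|_2^2+O(t)$ and $W'(t)\ll1$ near $0$, and both $W$ and $W'$ decay rapidly at infinity. By partial summation there is a constant $c$ such that, for $Z\ge1$,
\[
\sum_{n\ge1}\frac{\kappa(n)}nW\Big(\frac nZ\Big)=\kappa_0\|F\|_2^2\log Z+c+O(Z^{-1/2}).
\]
Put $m_i=gj_i$ and $j=(j_1,j_2)=j_1j_2/J$. Then $j$ runs over the divisors of $(m_1,m_2)$, and $g^2J=m_1m_2/j$. We obtain $\kappa_0\|F\|_2^2\,\mathcal I+c\,\mathcal Y(\beta)+o(1)$, and $\mathcal Y(\beta)=o(1)$ by Lemma \ref{lem:forms}.
\end{proof}

\section{The off-diagonal terms}\label{sec:off}

In the remaining terms $\xi=\xi'+qw$ with $0\ne w\in\Lambda$. Expand $\Phi_2(\xi)$ and $\Phi_2(\xi')$ by \eqref{Phi2}, using the variables $a,\eta$ and $a',\eta'$. We call a term of $\Phi_2(\xi)\overline{\Phi_2(\xi')}$ \emph{parallel} if $[w,\eta]=[w,\eta']=0$. Write
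\[
\mathcal N(q)=\mathcal N_0+E^{-2}\mathcal N_1(q)+\mathcal N_2(q),
\]
where $\mathcal N_1(q)$ collects the parallel terms and $\mathcal N_2(q)$ is the rest.

\begin{prop}\label{prop:par}
We have
\[
\mathcal N_1(q)=-\kappa_0\|F\|_2^2\sum_jjS_0(j)^2\log\frac X{Qj}+o(1).
\]
\end{prop}

\begin{prop}\label{prop:rest}
The sum $\sum_{(q,P)=1}\Psi(q/Q)\mathcal N_2(q)$ is negligible.
\end{prop}

\subsection{Proof of Proposition \ref{prop:par}}
Let $\eta_0$ be the primitive vector of $\Lambda$ of which $\eta$ is a positive multiple. Then $w=n\eta_0$ with $n\in\Z\setminus\{0\}$. Put $J=[\xi,\eta_0]=[\xi',\eta_0]$, a positive integer. It follows that $\eta'$ is a positive multiple of $\eta_0$ as well.

We first sum over $a$ and $\eta$, with $\eta_0$ and the admissible vector $\xi$ fixed. The class of $a\xi/K$ modulo $\Lambda$ has order $d=K/(a,K)$. So $\eta=h\eta_0/d$ for a positive integer $h$ prime to $d$. For a non-zero term, $[\xi,\eta]=hJ/d$ must be an integer prime to $P$. Hence
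\[
J=dj,\qquad d\mid K,\qquad(hj,P)=1.
\]
In particular $J$ determines $d$ and $j$.

Conversely, suppose that these conditions hold. Then $\xi\equiv t\eta_0\bmod d\Lambda$ with $(t,d)=1$. So exactly one $a\bmod K$ satisfies $h\eta_0/d\in\Lambda+a\xi/K$, and it has $K/(a,K)=d$. Since $\kappa(n)$ depends only on $(n,K)$, the coefficient $\hat\kappa(a)$ is a real number $\kappa_d$ depending only on $d$. Thus the sum of $\hat\kappa(a)\beta([\xi,\eta])$ is $\kappa_dS_0(j)$, and the same holds for $\xi'$. By Parseval's identity,
\begin{equation}\label{pars}
\sum_{d\mid K}\varphi(d)\kappa_d^2=\kappa_0.
\end{equation}

Now unfold the sum over $\eta_0$, using the coordinates \eqref{coords} of $\eta_0$. We have $\xi=\eta_0(b-J(x+iy))$ with $b\in\Z$. With $\tau=\tau(\xi,\eta_0)=(b-Jx)/(Jy)$, it follows that
\[
\xi=\eta_0Jy(\tau-i),\qquad\frac{|\xi|^2}{1+\tau^2}=J^2y,\qquad\tau(\xi',\eta_0)=\tau-\frac{qn}{Jy}.
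\]
The sum over $b\in\Z$ and the integral over $x\in[0,1]$ combine into a sum over $b\bmod J$ and an integral over $\tau\in\R$, with $|dx|=y\,d\tau$. After the substitution $s=q/(Jy)$ we get
\[
\mathcal N_1(q)=\sum_{d\mid K}\kappa_d^2\sum_jS_0(j)^2\int_0^\infty V\Big(\frac{djq}{sX}\Big)^2\sum_{n\ne0}C(n)R(ns)\,\frac{ds}s.
\]
Here $R(u)=\int F^\natural(\tau)\overline{F^\natural(\tau-u)}\,d\tau$, and $C(n)$ is the sum of $\Delta(\xi,\xi')$ over those $b\bmod J$ for which $\xi$ and $\xi'$ are admissible.

The function $C$ has period $K$, and satisfies $|C(n)|\le J$ and $C(0)=\varphi(d)j$. The function $R$ is smooth and compactly supported, with $R(0)=\|F\|_2^2$. Also $\int R=0$ by \eqref{meanzero}. Poisson summation therefore gives
\[
\sum_{n\neq0}C(n)R(ns)=-\varphi(d)j\|F\|_2^2+O(js)\qquad(0<s\le1).
\]
For $s\ge1$ this sum is $O(j)$, and it vanishes once $s$ exceeds a constant. So the integral over $s$ equals
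\[
-\varphi(d)j\|F\|_2^2\log\frac X{Qj}+O(j).
\]
The proposition follows from \eqref{pars} and $\mathcal Y(\beta)=o(1)$.\qed

\subsection{Proof of Proposition \ref{prop:rest}}
On a thin lattice $w$ is proportional to $\xi$, so there are no parallel terms, and all values of $\Phi$ are negligible. On any other lattice there are $Q^{O(1)}$ terms. It is therefore enough to fix $\Lambda$ and all other variables, and to show that each sum over $q$ is negligible.

Consider first the terms of $\Phi_2(\xi)\overline{\Phi_2(\xi')}$. Choose a smooth function $\varrho$ on $(0,\infty)$ which vanishes on $(0,\frac12]$ and satisfies $\varrho(t)+\varrho(1/t)=1$. When $[w,\eta]$ and $[w,\eta']$ are both non-zero, insert the factor $\varrho(|\xi|/|\xi'|)+\varrho(|\xi'|/|\xi|)$. By the symmetry between $\xi$ and $\xi'$, two cases remain.

\medskip\noindent
{\bf Case 1:} \emph{both determinants are non-zero, and the factor $\varrho(|\xi|/|\xi'|)$ is present.} Then $|\xi'|\le2|\xi|$.

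\medskip\noindent
{\bf Case 2:} $[w,\eta]\ne0$ \emph{and} $[w,\eta']=0$. Then \eqref{support} gives
\[
|\xi'||\eta'|\ll[\xi',\eta']=[\xi,\eta']\le|\xi||\eta'|,
\]
so again $|\xi'|\ll|\xi|$.

\medskip
In both cases, for every real $q\asymp Q$ in the support of the weights,
\begin{equation}\label{key}
[w,\eta]\ne0,\qquad|w|\ll|\xi|/Q.
\end{equation}
Split $\beta([\xi,\eta])$ into the pieces $\beta_N$. Fix $N$, $\xi'$, $w$, $a$, $\eta$, $a'$, $\eta'$ and the class $q_0$ of $q$ modulo $K^2$. Write $q=q_0+K^2t$, so that
\[
\xi=\xi'+q_0w+tK^2w.
\]
The conditions $(q,P)=1$ and $\eta\in\Lambda+a\xi/K$ do not depend on $t$. Neither do the admissibility of $\xi$ and the value of $\Delta(\xi,\xi')$. Moreover
\[
[\xi,\eta]=m_0+th,\qquad h=K^2[w,\eta],
\]
and $h$ is a non-zero multiple of $K$ because $K\eta\in\Lambda$. If some $t$ gives a non-zero term, then \eqref{key} and \eqref{support} show that
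\[
h\ll|w||\eta|\ll|\xi||\eta|/Q\ll N/Q.
\]

The other factors that depend on $t$ are $\Psi(q/Q)$ and
\[
(\xi/|\xi|)^{-k}\,\mathbf 1_{[\xi,\eta]>0}\,F\big(\tau(\xi,\eta);|\xi|^2\big),
\]
together with $\varrho(|\xi|/|\xi'|)$ in Case 1. Since $F$ has compact support, the last two are smooth functions of $\xi\ne0$ whose derivatives of order $j$ are $O_j(|\xi|^{-j})$. By \eqref{key}, the product $\Omega(t)$ of all these factors satisfies $\Omega^{(j)}\ll_jQ^{-j}$. The sum over $t$ is then negligible by \eqref{AP}.

Finally, suppose that $\Phi_1(\xi')\neq0$. Then $\xi'$ is primitive and $|\xi'|\asymp1$, so every non-zero vector of $\Lambda$ has length $\gg1$. Hence $|\xi|\gg Q|w|\gg Q$, and in particular $\Phi_1(\xi)=0$. In a term of $\Phi_2(\xi)$ with $[w,\eta]=0$, the argument of Case 2 would give $|\xi|\ll|\xi'|$, which is impossible. So \eqref{key} holds, and the sum over $t$ is negligible as before. The terms with $\Phi_1(\xi)\neq0$ are symmetric.\qed

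\section{Proof of Proposition \ref{prop:moll}}\label{sec:major}

Since $\theta<A/(A-1)$, we can choose $0<\delta<\frac14$ with
\begin{equation}\label{delta}
\theta(A-1)\le A(1-2\delta)-8\delta.
\end{equation}
Put $H=Q^{1-2\delta}$. A smooth dyadic partition of unity gives $\beta^0=\sum_NN^{-1}c_N$, where
\[
c_N(m)=\mathbf 1_{(m,P)=1}\,\mu(m)\,w_N(m/N).
\]
The real functions $w_N$ are supported in $[\frac12,2]$, with derivatives bounded uniformly in $N$ and $Q$. Write $\hat c_N(\alpha)=\sum_mc_N(m)e(m\alpha)$.

\subsection{A preliminary lemma}

\begin{lem}\label{lem:major}
For $H\le N\le2M$,
\[
\sum_{s\le N/H}\ \sumstar_{b\bmod s}\int_{|\alpha|\le1/(sH)}\Big|\hat c_N\Big(\frac bs+\alpha\Big)\Big|^2d\alpha\ll NQ^{-2\delta+\eps}.
\]
\end{lem}
\begin{proof}
Split the sum over $m$ according to $d=(m,s)$, and write $s=dn$. Expand the additive character in Dirichlet characters $\chi$ modulo $n$. The Gauss sum of $\chi$ has modulus at most $\mathfrak f_\chi^{1/2}$, where $\mathfrak f_\chi$ is the conductor. By Cauchy's inequality in $d$ and orthogonality in $b$, the left side is
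\[
\ll Q^\eps\sum_{dn\le N/H}\frac dn\sum_{\chi\bmod n}\mathfrak f_\chi\int_{|\alpha|\le1/(dnH)}\Big|\sum_mc_N(dm)\chi(m)e(dm\alpha)\Big|^2d\alpha.
\]

Let $\mathcal A(t)=\sum_mc_N(dm)\chi(m)(dm/N)^{it}$ and $T=Q^\eps N/(dnH)$. Fix $w\in C_c^\infty(0,\infty)$ equal to $1$ on $[\frac12,2]$. By Mellin inversion and integration by parts, the sum over $m$ is
\[
\int_0^\infty w(x)e(N\alpha x)\Big(\frac1{2\pi}\int_{-T}^T\mathcal A(t)x^{-it}dt\Big)\frac{dx}x
\]
up to a negligible error. Two applications of Plancherel's theorem bound the integral over $\alpha$ by $O(N^{-1}\int_{-T}^T|\mathcal A(t)|^2dt)$, up to a negligible error.

Let $\sigma(\chi,t)$ be the maximum of $\frac12$ and the real parts of the zeros $\rho$ of $L(s,\chi)$ with $|\im\rho+t|\le Q^\eps$. By \eqref{Z1} it is at most $\frac78$. The Borel--Carath\'eodory and three circles theorems, applied as in \cite[\S14.2]{Ti}, give
\[
L(s,\chi)^{-1}\ll Q^\eps\qquad\text{for }\re s\ge\sigma(\chi,t)+\eps,\quad|\im s+t|\le\tfrac12Q^\eps.
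\]
The Euler factors at $p\mid dnP$ cost a further factor $Q^\eps$. Mellin inversion of $w_N$ now gives
\[
\mathcal A(t)\ll Q^{O(\eps)}(N/d)^{\sigma(\chi,t)}.
\]

Put $R=N/(dH)$. For a fixed primitive character, the weights $\mathfrak f_\chi/n$ of the characters it induces sum to $O(\log Q)$. If $\mathfrak f_\chi\asymp C$, then $C\ll R$ and $T\ll Q^\eps R/C$. So by \eqref{Z2}, the pairs $(\chi,t)$ in question with $\chi$ primitive and $\sigma(\chi,t)\ge\sigma$ have total measure $\ll Q^{O(\eps)}R^{2A(1-\sigma)}$. For $\sigma=\frac12$ this holds trivially, since $A\ge2$. Altogether the left side of the lemma is
\[
\ll Q^{O(\eps)}\sum_{d\le N/H}\frac Nd\ \max_{1/2\le\sigma\le7/8}\Big(\frac{R^A}{N/d}\Big)^{2(1-\sigma)}.
\]
By \eqref{delta}, $R^A/(N/d)\le N^{A-1}H^{-A}\ll Q^{-8\delta}$. Since $2(1-\sigma)\ge\frac14$, the lemma follows.
\end{proof}

\subsection{Removing the major arcs}
If $N<Q^{1-\delta}$, take $\beta_N=c_N/N$. In this range there is no $h$ to consider in \eqref{AP}.

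Otherwise let $\mathfrak M$ be the set of $\alpha\in\R/\Z$ such that $\|h\alpha\|\le Q^{\delta-1}$ for some $1\le h\le NQ^{\delta-1}$. Each such $\alpha$ lies within $Q^{\delta-1}/s$ of a reduced fraction with denominator $s\le NQ^{\delta-1}$.

Put $\gamma=Q^\delta/(4N)$. Convolve the indicator function of $\mathfrak M+[-\gamma,\gamma]$ with a fixed even non-negative bump function, scaled to have mass $1$ and support in $[-\gamma,\gamma]$. This gives an even function $\vartheta$ with $0\le\vartheta\le1$ and $\vartheta=1$ on $\mathfrak M$. Its support lies in the arcs of Lemma \ref{lem:major}, because $2\gamma\le1/(2sH)$ for the denominators $s$ above. Its $m$-th Fourier coefficient is $O_B((1+\gamma|m|)^{-B})$.

Let $c_N^\sharp$ be the real sequence on $\Z$ with Fourier transform $\vartheta\hat c_N$. Its $\ell^1$ norm outside $[N/4,4N]$ is negligible. By Lemma \ref{lem:major},
\[
\sum_m|c_N^\sharp(m)|^2\ll NQ^{-2\delta+\eps}.
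\]
Define
\[
\beta_N(m)=\frac{c_N(m)-c_N^\sharp(m)}N\qquad\text{for }m\in[N/4,4N],\quad(m,P)=1,
\]
and $\beta_N(m)=0$ otherwise. Then $\beta(1)=\beta^0(1)=1$. Summing the last estimate over $N$ gives $\sum m|\beta(m)-\beta^0(m)|^2\ll Q^{-\delta}$.

It remains to check \eqref{AP}. Since $P\mid h$, the sum vanishes unless $(m_0,P)=1$. In that case it equals
\[
\frac1N\int_0^1(1-\vartheta(\alpha))\hat c_N(\alpha)e(-m_0\alpha)\sum_t\Omega(t)e(-th\alpha)\,d\alpha
\]
up to a negligible error. The integrand vanishes on $\mathfrak M$. Elsewhere $\|h\alpha\|>Q^{\delta-1}$, and the sum over $t$ is negligible by Poisson summation.\qed

\section{Conclusion of the proof of Theorem \ref{thm:wt}}\label{sec:end}

By \eqref{defD},
\[
\mathcal I-\sum_jjS_0(j)^2\log\frac X{Qj}=\mathcal D(\beta),
\]
and $\kappa_0\mathcal D(\beta)=E/\ell+o(1)$ by Lemma \ref{lem:forms}. Hence Lemma \ref{lem:diag} and Proposition \ref{prop:par} give
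\[
\ell\big(\mathcal N(q)-\mathcal N_2(q)\big)=\|G\|_2^2-\frac2E\re\langle\hat F,G\rangle+\frac1E\|F\|_2^2+o(1).
\]
Insert this in \eqref{bessel} and sum over $q$ with the weight $\Psi(q/Q)$. The terms $\mathcal N_2(q)$ disappear by Proposition \ref{prop:rest}.

We now choose the fixed data. Smooth compactly supported functions of integral zero are dense in $L^2(\R)$, and so are the functions $F$ allowed by \eqref{meanzero}. We may therefore take both $\hat F$ and $G$ as close as we please to $G_0$. The resulting constant then tends to $1-1/E$.

Finally let $\int_0^1U'^2$ tend to $1$ and $\theta$ tend to $A/(A-1)$. Then $E$ tends to $C_P(2A-1)/A$, which proves the theorem.\qed

\appendix
\section{Removing the harmonic weights}\label{app}

We follow the approach of Kowalski and Michel \cite{KM1}. For $f\in\Hk(rq)$ let $\rho_f$ be the residue of $\sum|\lambda_f(n)|^2n^{-s}$ at $s=1$. The Rankin--Selberg method gives
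\begin{equation}\label{RS}
\frac{k-1}{12}\,\nu(rq)\,\omega_f\rho_f=1.
\end{equation}
Put $g_f(n)=\bar\chi(n)\lambda_f(n^2)$. By \eqref{hecke} we have $|\lambda_f|^2=1*g_f$. The Dirichlet series of $g_f$ is $L(s,\operatorname{Ad}f)/\zeta(2s)$ with the factors at $p\mid rq$ removed, and its value at $1$ is $\rho_f$. Define
\begin{align*}
R_f&=\sum_{n\mid P^\infty}\frac{g_f(n)}n=\frac{\varphi(P)}P\sum_{\ell\mid P^\infty}\frac{|\lambda_f(\ell)|^2}\ell,\\
T_f&=\sum_{n\nmid P^\infty}\frac{g_f(n)}ne^{-n/Q^{1/10}}.
\end{align*}

\begin{lem}\label{lem:rho}
For all but $O(Q^{2+\eps})$ of the forms $f\in\Hk(rq)$ with $q\asymp Q$, we have $\rho_f=R_f+T_f+o(1)$.
\end{lem}
\begin{proof}
Counting Hecke characters shows that $O(Q^{2+\eps})$ of the forms have complex multiplication. For the others, $\operatorname{Ad}f$ is cuspidal on $GL(3)$ \cite{GJ}.

Two forms with the same adjoint lift are twists of each other \cite[Theorem 4.1.2]{Ra}. Since both have primitive nebentypus, the component of the twisting Dirichlet character at each prime $p$ is trivial or $\bar\chi_p$. So each lift occurs $O(Q^\eps)$ times.

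The lifts are tempered at the finite places and have the same component at infinity. Their number and their conductors are $Q^{O(1)}$. For such a family, \cite[Theorem 2]{KM2} bounds the total number of zeros with $\re s\ge\sigma\ge\frac34$ and $|\im s|\le T$ by $O(T^{O(1)}Q^{O(1-\sigma)})$. So for a small fixed $c>0$, all but $O(Q)$ of the lifts have no zero with $\re s\ge1-2c$ and $|\im s|\le\log^3Q$.

For these lifts, $L(s,\operatorname{Ad}f)\ll Q^\eps$ when $\re s\ge1-c$ and $|\im s|\le\log^2Q$, as in the proof of Lemma \ref{lem:major}. A contour shift gives
\[
\rho_f=\sum_n\frac{g_f(n)}ne^{-n/Q^{1/10}}+o(1),
\]
and the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Take $P_0\ge D$, and fix $r$ and $\Psi$ as in Theorem \ref{thm:wt}. In this subsection the constants in the terms $O(P_0^{-1})$ and $O(P_0^{-1/2})$ are absolute. Put
\[
\mathcal T=\frac{k-1}{24}\,\nu(r)\varphi^*(r)\sum_{(q,P)=1}\Psi(q/Q)q^2.
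\]
The dimension formula \cite{CO} gives
\[
\#\Hk(n)=\frac{k-1}{24}\nu(n)\varphi^*(n)+O(n^{3/2+\eps}).
\]
Also $q^2(1-2\sum_{p\mid q}1/p)\le\nu(q)\varphi^*(q)\le\nu(q)\varphi(q)\le q^2$. Therefore
\begin{equation}\label{total}
\sum_{(q,P)=1}\Psi(q/Q)\,\#\Hk(rq)=\big(1+O(P_0^{-1})+o(1)\big)\mathcal T.
\end{equation}

By \eqref{RS} and Lemma \ref{lem:rho}, the corresponding count of forms with $L(\frac12,f)=0$ is at most
\[
\frac{k-1}{12}\sum_{(q,P)=1}\Psi\Big(\frac qQ\Big)\nu(rq)\Big(\sum_{\substack{f\in\Hk(rq)\\L(1/2,f)=0}}\omega_fR_f+\sum_{f\in\Hk(rq)}\omega_f|T_f|\Big)+o(\mathcal T).
\]
For each nebentypus, Lemma \ref{lem:pet} gives $\sum\omega_f|T_f|^2\le\sum_{n>P_0}n^{-2}+o(1)$. So the terms $|T_f|$ contribute $O(P_0^{-1/2}\mathcal T)$.

The series for $R_f$ is a convex combination of the numbers $|\lambda_f(\ell)|^2$, and it converges uniformly in $f$. We apply Theorem \ref{thm:wt} to each $\ell$, with $x^2\Psi(x)$ in place of $\Psi(x)$. The count is then at most
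\[
\Big(1-\frac A{2A-1}+O(P_0^{-1/2})+o(1)\Big)\mathcal T.
\]

Compare this with \eqref{total}. Since $\#\Hk(n)\ll n^2$, we may let $\Psi$ approximate the indicator function of $(0,1/r]$. We then sum over $r\le r_0$ with $(r,D)=1$. The levels with $r>r_0$ carry
\[
\ll Q^3\sum_{r\mid P^\infty,\ r>r_0}\frac1r
\]
forms, while $\#\mathcal F(Q)\gg Q^3$. Letting first $Q$, then $r_0$, and then $P_0$ tend to infinity proves the theorem.\qed

\subsection{Proof of Corollary \ref{cor}}
Take $k=2$, and let $D=P$ with $P_0$ large in terms of $\eps$. We have $\#\mathcal H_2(q)\le\dim J_1(q)\le1+q^2/24$. By \eqref{total} with $r=1$ and Theorem \ref{thm:main}, for large $Q$ the number of $f\in\mathcal F(Q)$ with $L(\frac12,f)\ne0$ is at least
\[
\Big(\frac A{2A-1}-\frac\eps2\Big)\sum_{q\le Q,\ (q,P)=1}\dim J_1(q).
\]
So for $\gg Q$ of these $q$, the set $\mathcal H_2(q)$ contains at least $(\frac A{2A-1}-\eps)\dim J_1(q)$ such forms.

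By Shimura \cite{Sh}, these forms make up a union of Galois orbits. They therefore define a quotient of $J_1(q)$ over $\mathbb Q$ whose dimension is their number and whose $L$-function does not vanish at the central point. By Kato's theorem \cite[Corollary 14.3]{Ka}, such a quotient has finitely many rational points.\qed

\end{document}
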